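\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\RP}{\mathbb{RP}^1}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ch}{\hat{\mathcal{C}}_{\rm cyl}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\eps}{\epsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\numberwithin{equation}{section}

\begin{document}

\title{Cylinder graphs of translation surfaces are quasi-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

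\begin{abstract}
Let $(X,\omega)$ be a translation surface of genus two. Its cylinders and degenerate cylinders span a subgraph $\Ch$ of the curve graph, which Nguyen proved to be Gromov hyperbolic when $(X,\omega)$ is completely periodic. We remove this hypothesis and extend the result to the hyperelliptic components in every genus. For every surface in these components, $\Ch$ is quasi-isometric to the regular tree of countably infinite valence, with constants independent of the surface and of the genus. We also identify its boundary with a set of minimal directions.

In other strata, disjointness does not always connect the cylinders. We show that the same conclusions hold, with the same constants, for every holomorphic quadratic differential once two cylinders are joined whenever they intersect at most $k$ times, where $k$ is large enough in terms of the genus. The dependence of $k$ on the genus cannot be avoided.
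\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Cylinders and the curve graph}
Let $S$ be a closed oriented surface of genus $g\geq 2$. The curve graph $\Cc(S)$ has a vertex for each homotopy class of essential simple closed curves, and an edge for each pair of classes whose geometric intersection number $\iota$ vanishes. Masur and Minsky~\cite{MM99} proved that it is Gromov hyperbolic.

A translation surface $(X,\omega)$ marked by $S$ singles out some vertices of $\Cc(S)$, the core curves of its cylinders. In genus two, Nguyen~\cite[Def.~3.2]{Ng17} adds to them the {\em degenerate cylinders}. These are the closed geodesics made of two saddle connections, both invariant under the hyperelliptic involution, which form an angle $\pi$ on the left at one junction and on the right at the other. The subgraph of $\Cc(S)$ spanned by all these curves is the {\em cylinder graph} $\Ch$. The definition makes sense without change in the hyperelliptic components $\H^{\rm hyp}(2g-2)$ and $\H^{\rm hyp}(g-1,g-1)$, which for $g=2$ contain all translation surfaces.

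The central theorem of \cite{Ng17} states that in genus two $\Ch$ is connected, has infinite diameter, has the affine group as its stabilizer, and is Gromov hyperbolic provided $(X,\omega)$ is completely periodic. Completely periodic surfaces form a set of measure zero. In $\H(2)$ they are exactly the Veech surfaces.

\subsection{Related graphs}
Several neighbouring objects have been studied since. Tang and Webb~\cite{TW} proved that the cylinder curves of any quadratic differential form a quasiconvex subset of $\Cc(S)$. Tang~\cite{Tang} showed that the electrified Nielsen core of a finitely generated affine group embeds quasi-isometrically in $\Cc(S)$. Nguyen~\cite{Ng18} defined a graph of periodic directions for surfaces satisfying the topological Veech dichotomy, and proved it hyperbolic. Closest to our results is the theorem of Disarlo, Pan, Randecker and Tang~\cite{DPRT}. They show that the graph of all {\em saddle connections} is uniformly quasi-isometric to the regular tree $T_\infty$ of countably infinite valence, and that its boundary is the set of directions without saddle connections.

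These results do not determine the intrinsic geometry of $\Ch$. For almost every surface in $\H(2)$ there is a saddle connection such that the cylinders missing it form an unbounded subset of $\Ch$, although this subset has diameter at most two in $\Cc(S)$ (Proposition~\ref{prop:distorted}).

\subsection{Statement of results}
A direction is {\em minimal} if all its regular leaves are dense in the surface.

\begin{MainTheorem}\label{thm:A}
Let $g\geq 2$, and let $(X,\omega)$ be any surface in $\H^{\rm hyp}(2g-2)$ or $\H^{\rm hyp}(g-1,g-1)$. Then $\Ch$ has the following properties.
\begin{itemize}
\item[(i)] It is connected, and every geodesic between two vertices lies in the $49$-neighborhood of every path with the same endpoints. In particular it is Gromov hyperbolic.
\item[(ii)] It is quasi-isometric to $T_\infty$, with absolute constants.
\item[(iii)] The map sending a vertex to its direction induces a homeomorphism from the Gromov boundary onto the subset of $\RP$ consisting of the minimal directions which are not the direction of a vertex.
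\end{itemize}
\end{MainTheorem}

Now let $q$ be any non-zero holomorphic quadratic differential on a closed Riemann surface $X$ of genus $g$. An essential simple closed curve is {\em straight} if its geodesic representative has constant direction. Cylinders and degenerate cylinders are straight. Given a set $V$ of straight curves, let $\Cc_k(V)$ be the graph with vertex set $V$ in which distinct curves $a,b$ are adjacent when $\iota(a,b)\leq k$. Thus $\Ch$ is a graph of the form $\Cc_0(V)$. In the next theorem $V$ may consist of the cylinders alone, or include any chosen notion of degenerate cylinder.

\begin{MainTheorem}\label{thm:B}
For every $g\geq 2$ there is a number $k_g$ with the following property. Let $(X,q)$ have genus $g$, let $V$ be a set of straight curves containing all the cylinders, and let $k\geq k_g$. Then $\Cc_k(V)$ satisfies {\rm (i), (ii)} and {\rm (iii)} of Theorem~\ref{thm:A}, with the same constants. Moreover, its distance satisfies
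$$
\dist(a,b)\leq 2\log_k\iota(a,b)+5 \qquad\text{whenever } \iota(a,b)>0.
$$
\end{MainTheorem}

The same method shows that the cylinder curves of every Teichm\"uller disk also form a quasi-tree for the distance of $\Cc(S)$ (Corollary~\ref{cor:shadow}).

One would like to take $k=0$ in Theorem~\ref{thm:B}. This is impossible, and so is any value of $k$ independent of the genus.

\begin{MainTheorem}\label{thm:C}\hfill
\begin{itemize}
\item[a)] For every prime $n\geq 11$ there is a translation surface of genus $g=2n-1$ on which any two non-parallel cylinders intersect at least $(g+1)/2$ times, and no closed geodesic consists of two saddle connections forming an angle $\pi$ at both junctions.
\item[b)] There are quadratic differentials in genus two for which $\Cc_0(V)$ has infinitely many components, where $V$ consists of the cylinders and of all the straight curves that form an angle $\pi$, on one side or the other, at each passage through a zero.
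\end{itemize}
\end{MainTheorem}

Our value of $k_g$ comes from a theorem of Smillie and Vorobets, and is far larger than this linear lower bound. We also leave open whether $\Cc_0(V)$ is always connected when $V$ is the set of {\em all} straight curves.

\subsection{Outline}
Section~\ref{sec:prelim} collects standard facts. In Sections~\ref{sec:hyp} and~\ref{sec:boundary} we reduce (i), (ii) and (iii) to conditions on the shortest objects at each point of the Teichm\"uller disk. The main condition says that two adjacent vertices which are perpendicular at some point are close to the shortest object there. Following wide cylinders along Teichm\"uller geodesics is the strategy of \cite{Bow06,Ng17}, and the use of linked pairs of directions to produce bottlenecks comes from \cite{DPRT}. The decomposition of the disk according to the shortest object is modelled on the spine of Smillie and Weiss~\cite{SW10}.

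The new work lies in verifying the main condition without any periodicity. In Section~\ref{sec:general} we do this by a closing lemma, and obtain Theorem~\ref{thm:B}. In Section~\ref{sec:hyperell} we use a polygon attached to a hyperelliptic surface, and obtain Theorem~\ref{thm:A}. Theorem~\ref{thm:C} is proved in Section~\ref{sec:examples}. An elementary lemma on graphs is left to the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Straight sets}
Throughout, $(X,q)$ has genus $g\geq2$ and area one, and $\Sigma$ is the set of zeros of $q$. For a translation surface, $q=\omega^2$. A {\em cylinder} is always non-degenerate, open and maximal, and we identify it with the homotopy class of its core curves.

A {\em straight set} is a closed regular geodesic, or a non-empty union of parallel saddle connections. A straight set $x$ has a direction $\theta(x)\in\RP$ and a total length $|x|$. Together they define the {\em vector} of $x$ in $\R^2/\pm$. The {\em support} of a straight curve is its central core curve if it is a cylinder, and the image of its unique geodesic representative otherwise. The direction, length and vector of a straight curve are by definition those of its support. We will use the following standard facts (see \cite{Str84} for (F3) and (F4)).

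\begin{itemize}
\item[(F1)] A direction contains at most $6g-6$ saddle connections. Only finitely many vectors of straight sets lie in any bounded set. The directions of cylinders are dense in $\RP$ \cite{Mas86}.

\item[(F2)] If $a,b$ are non-parallel straight curves, their supports have at most $\iota(a,b)$ common points outside $\Sigma$. If their geodesics cross at a zero, meaning that the incoming and outgoing rays of one separate those of the other, then $\iota(a,b)>0$. Indeed, two lifts to the CAT(0) universal cover meet in at most one point, so every crossing is essential (compare \cite[Lem.~3.6]{Ng17}).

\item[(F3)] The saddle connections of a given direction cut $X$ into cylinders and domains in which every regular leaf is dense. The direction is minimal if and only if there is a single piece and it is not a cylinder.

\item[(F4)] Let $J\subset X\setminus\Sigma$ be an embedded open segment transverse to a direction $\theta$. The leaves of direction $\theta$ leaving $J$, stopped at their first return, sweep out disjoint open parallelograms in $X\setminus\Sigma$ whose bases cover both sides of $J$ up to a finite set. There are at most $6g$ of them, since there are at most $12g-12$ separatrices. If $\theta$ is minimal, their closures cover $X$.
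\end{itemize}

\subsection{Wide cylinders}

\begin{Theorem}[Smillie~\cite{Smi00}, Vorobets~\cite{Vor03}]\label{thm:SV}
For each stratum of translation surfaces there is a constant $K>0$ such that every surface of area one in the stratum contains a cylinder of width at least $K$.
\end{Theorem}

\begin{Corollary}\label{cor:SV}\hfill
\begin{itemize}
\item[a)] There is $W=W(g)\in(0,1)$ such that $(X,q)$ contains a cylinder of width at least $W$.
\item[b)] For every $N$ there is $W_N>0$ with the following property. Let $Z$ be a closed half-translation surface of area one, possibly disconnected and with simple poles, glued edge to edge from at most $N$ Euclidean triangles. If $\Gamma\subset Z$ is a finite union of points and segments of total length less than $W_N$, then some closed regular geodesic of length at most $1/W_N$ misses $\Gamma$.
\end{itemize}
\end{Corollary}
\begin{proof}
Apply Theorem~\ref{thm:SV} to the largest component of the orienting double cover. This component has area bounded below, and is a flat torus or lies in one of finitely many strata. In a), its cylinders project to cylinders of the same width. In b), we get a flat annulus of width at least $2W_N$ and area at most $2$. The preimage of $\Gamma$ is too short to meet all of its core curves.
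\end{proof}

\subsection{The Teichm\"uller disk}
Let $\Hb$ be the space of positive definite quadratic forms on $\R^2$ up to scale. This is the Klein model of the hyperbolic plane. A direction $\theta$ corresponds to the boundary point $\phi^2$, where $\phi$ is a linear form vanishing on $\theta$. The ray from $p\in\Hb$ to $\theta$ consists of the forms $p+t\phi^2$, $t\geq 0$. The geodesic joining $\theta$ to $\theta'$ consists of the forms for which these two directions are perpendicular.

Each $p\in\Hb$, normalized to have determinant one, defines a flat metric of area one on $X$, with lengths $|\cdot|_p$. We choose a cylinder $c_p$ of width at least $W$ for this metric. Then $|c_p|_p\leq 1/W$, and
\begin{equation}\label{eq:wide}
\iota(c,c_p)\leq |c|_p/W \qquad\text{for every cylinder } c.
\end{equation}
A straight set $x$ with $|x|_p<W$ cannot cross $c_p$. It is therefore disjoint from $c_p$, or is one of its core curves.

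\section{Hyperbolicity}\label{sec:hyp}

In this section and the next, $\Gc$ is a graph whose vertices are straight curves and include all the cylinders. Its distance $\dist$ may a priori be infinite. We are also given a set $\Sc$, consisting of the vertices of $\Gc$ and possibly some unions of parallel saddle connections, and a map $\rho:\Sc\to\Gc^{(0)}$ which is the identity on vertices. For $x,y\in\Sc$ we write $\dist(x,y)$ for $\dist(\rho(x),\rho(y))$.

An element of $\Sc$ is {\em shortest at $p$} if it minimizes $|\cdot|_p$ over $\Sc$. Such elements exist by (F1), and have length at most $1/W$. We assume that the following conditions hold for some positive integer $M$.

\begin{itemize}
\item[(H1)] If $x,y\in\Sc$ are parallel, or are shortest at a common point, then $\dist(x,y)\leq M$.
\item[(H2)] If $a,b$ are adjacent vertices which are perpendicular at $p$, and $x$ is shortest at $p$, then $\dist(x,a)\leq M$ or $\dist(x,b)\leq M$.
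\end{itemize}

The goal of this section is the following statement.

\begin{Proposition}\label{prop:bottleneck}
Under {\rm (H1)} and {\rm (H2)}, the graph $\Gc$ is connected, and every geodesic between two vertices lies in the $7M$-neighborhood of every path with the same endpoints.
\end{Proposition}

\subsection{Barriers and balanced paths}

\begin{Lemma}\label{lm:barrier}
Let $x,y$ be non-parallel and shortest at a common point $p$. Let $\gamma$ be an edge path such that the directions of its endpoints do not lie in a common component of $\RP\setminus\{\theta(x),\theta(y)\}$. Then $\gamma$ has a vertex within distance $M$ of $x$ or of $y$.
\end{Lemma}
\begin{proof}
By (H1) we may assume that no vertex of $\gamma$ is parallel to $x$ or $y$. Then two consecutive vertices $a,b$ have directions in different components. The geodesic of $\Hb$ from $\theta(a)$ to $\theta(b)$ must meet one of the rays from $p$ to $\theta(x)$ and to $\theta(y)$, say the first, at a point $p'=p+t\phi^2$. Adding $t\phi^2$ does not change the length of $x$ and decreases no length, so $x$ is still shortest at $p'$. We conclude by (H2).
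\end{proof}

\begin{Lemma}\label{lm:balanced}
Let $\theta_0\neq\theta_1$ be two directions, and $I^+,I^-$ the open arcs of $\RP$ that they bound. There is a continuous path $p:\R\to\Hb$ such that, at each $p(t)$, the least length of an element of $\Sc$ with direction in $I^+$ equals the least length of one with direction in $I^-$.

If $\theta_0\in\theta(\Sc)$, then all the elements shortest at $p(t)$ have direction $\theta_0$ for $t\ll0$, and none has for $t\gg0$. The same holds for $\theta_1$ with time reversed.
\end{Lemma}
\begin{proof}
Take coordinates $(\xi,\eta)$ in which $\theta_0$ is horizontal and $\theta_1$ is vertical, and put
$$
Q_{t,\lambda}=e^t\xi^2+2\lambda\xi\eta+e^{-t}\eta^2,\qquad t\in\R,\quad |\lambda|<1 .
$$
Let $\mu^\pm(t,\lambda)$ be the minimum of $Q_{t,\lambda}$ over the vectors of $\Sc$ with $\pm\xi\eta>0$. By (F1) these minima are attained and continuous, and $\mu^+-\mu^-$ is strictly increasing in $\lambda$.

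The minimum of $Q_{t,\lambda}$ over all of $\Sc$ is at most $W^{-2}\sqrt{1-\lambda^2}$. For fixed $t$, on the other hand, $Q_{t,\lambda}$ is bounded away from zero on the vectors with $\lambda\xi\eta\geq0$, uniformly in $\lambda$. Hence $\mu^+-\mu^-$ is positive for $\lambda$ near $1$ and negative for $\lambda$ near $-1$. Its unique zero $\lambda(t)$ depends continuously on $t$, and we set $p(t)=Q_{t,\lambda(t)}$.

Let $(\xi_0,0)$ be a vector of $\Sc$. If a non-horizontal element is shortest at $p(t)$, then, since $\mu^+=\mu^-$, so is a non-horizontal element with $\lambda(t)\xi\eta\geq 0$. Its vector satisfies $e^t\xi^2+e^{-t}\eta^2\leq e^t\xi_0^2$. Thus $|\xi|\leq|\xi_0|$ and $0<|\eta|\leq e^t|\xi_0|$, which (F1) forbids for $t\ll0$. For $t\gg0$, we have $Q_{t,\lambda}>W^{-2}$ on all the horizontal vectors of $\Sc$, so none of them is shortest. The case of $\theta_1$ is symmetric.
\end{proof}

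A {\em chain} is a finite sequence in $\Sc$ in which any two consecutive terms are parallel, or are shortest at a common point. By (H1), consecutive terms are at distance at most $M$.

\begin{Lemma}\label{lm:chain}
Any two non-parallel vertices $a,b$ are joined by a chain $a=x_0,\dots,x_n=b$ such that
\begin{itemize}
\item[a)] every edge path from $a$ to $b$ has a vertex within distance $2M$ of each $x_i$;
\item[b)] for either closed arc bounded by $\theta(a)$ and $\theta(b)$, each $x_i$ is within distance $M$ of an element whose direction lies in that arc.
\end{itemize}
\end{Lemma}
\begin{proof}
Apply Lemma~\ref{lm:balanced} to $\theta(a)$ and $\theta(b)$, and let $T$ be large. The set of $t\in[-T,T]$ for which a given element is shortest at $p(t)$ is closed, and finitely many such sets cover $[-T,T]$. By connectedness there are $x_1,\dots,x_{n-1}$ such that $x_1$ is shortest at $p(-T)$, $x_{n-1}$ is shortest at $p(T)$, and consecutive terms are shortest at a common $p(t)$. As $x_1$ is parallel to $a$ and $x_{n-1}$ to $b$, we obtain a chain.

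Suppose that $x_i$ is shortest at $p(t)$. If some element shortest at $p(t)$ is parallel to $a$ or $b$, both assertions follow from (H1). Otherwise there are elements $y^+,y^-$ shortest at $p(t)$ with directions in $I^+$ and $I^-$. They are within distance $M$ of $x_i$, which gives b), and Lemma~\ref{lm:barrier} applied to them gives a).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bottleneck}}
Connectedness follows from (H1) and Lemma~\ref{lm:chain}. Let $\gamma_0$ be a geodesic from $a$ to $b$. If $a$ and $b$ are parallel, it has length at most $M$ and we are done. Otherwise take the chain of Lemma~\ref{lm:chain}, and vertices $y_i\in\gamma_0$ with $\dist(x_i,y_i)\leq 2M$, $y_0=a$ and $y_n=b$. The subsegments $[y_i,y_{i+1}]$ have length at most $5M$ and cover $\gamma_0$. Therefore
\begin{equation}\label{eq:near:chain}
\text{every point of $\gamma_0$ is within distance $5M$ of some } x_i .
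\end{equation}
By Lemma~\ref{lm:chain}~a), it is then within distance $7M$ of every path from $a$ to $b$. \qed

\section{Boundary at infinity}\label{sec:boundary}

We now add a third condition.
\begin{itemize}
\item[(H3)] The intersection number is bounded on pairs of adjacent vertices. Each $x\in\Sc$ which is not a vertex is disjoint from the support of $\rho(x)$. Every non-minimal direction belongs to $\theta(\Sc)$.
\end{itemize}
Put $\Theta=\RP\setminus\theta(\Sc)$. This set has countable complement.

\begin{Proposition}\label{prop:boundary}
Under {\rm (H1), (H2)} and {\rm (H3)}, a sequence of vertices converges at infinity in $\Gc$ if and only if its directions converge to a point of $\Theta$. The resulting map $\partial\Gc\to\Theta$ is a homeomorphism. Moreover, $\Gc$ is quasi-isometric to $T_\infty$ with constants depending only on $M$.
\end{Proposition}

The first lemma is a flat version of the usual proof that $\Cc(S)$ has infinite diameter \cite{MM99}.

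\begin{Lemma}\label{lm:far}
Let $x_n,y_n\in\Sc$ be such that $\theta(x_n)\to\theta\in\Theta$ and $\dist(x_n,y_n)$ is bounded. Then $\theta(y_n)\to\theta$. In particular, $x_n$ leaves every bounded set.
\end{Lemma}
\begin{proof}
By (H3), (F2) and induction on the distance, we may assume that $x_n$ and $y_n$ are parallel or cross a bounded number of times outside $\Sigma$. Suppose that $\theta(y_n)\to\theta'\neq\theta$ along a subsequence. After a further extraction, $y_n$ contains a segment $J_n$ converging to an embedded compact segment $J\subset X\setminus\Sigma$ of direction $\theta'$. Let $J'$ be the closed middle third of $J$.

Since $\theta$ is minimal, $X$ is covered by finitely many closed parallelograms with bases in $J'$ and two sides of direction $\theta$. Let $T$ bound their diameters. A regular segment of length $3T$ with direction close enough to $\theta$ cannot cross a parallelogram from one of these two sides to the other. If it missed $J'$, it would consist of at most two pieces of length at most $T$. So it meets $J'$.

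As $\theta(x_n)\neq\theta$, the saddle connections or closed geodesics forming $x_n$ have lengths tending to infinity, by (F1). Hence the number of times they cross $J'$, and therefore $J_n$, tends to infinity. This is a contradiction. The last assertion follows by taking $y_n$ constant along a subsequence.
\end{proof}

\begin{Lemma}\label{lm:fan}
For every $x\in\Sc$ there is a set $F_x\subset\RP\setminus\{\theta(x)\}$, accumulating at $\theta(x)$ from both sides, with the following property. If $\theta'\in F_x$, and the directions of the endpoints of an edge path do not lie in a common component of $\RP\setminus\{\theta(x),\theta'\}$, then the path comes within distance $3M$ of $x$.
\end{Lemma}
\begin{proof}
Apply Lemma~\ref{lm:balanced} to $\theta_0=\theta(x)$ and any $\theta_1\in\Theta$. Let $t$ be the last time at which an element $x'$ parallel to $x$ is shortest. Some element not parallel to $x$ is also shortest at $p(t)$. Hence both $I^+$ and $I^-$ contain the direction of an element $y$ shortest at $p(t)$. Let $F_x$ be the set of these directions, as $\theta_1$ varies. Since $\dist(x,x')\leq M$ and $\dist(x,y)\leq 2M$, we conclude by Lemma~\ref{lm:barrier}.
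\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boundary}]
By Proposition~\ref{prop:bottleneck}, $\Gc$ is hyperbolic. So the Gromov product of two vertices agrees, up to a bounded error, with the distance from the base point to a geodesic joining them. Let $a_n,b_n$ be vertices with $\theta(a_n)\to\theta$ and $\theta(b_n)\to\theta'$. We make three observations.

\smallskip
(1) {\em If $\theta=\theta'\in\Theta$, the geodesics $[a_n,b_n]$ leave every bounded set.} By \eqref{eq:near:chain} and Lemma~\ref{lm:chain}~b), or by (H1) in the parallel case, each point of $[a_n,b_n]$ is within distance $6M$ of an element whose direction lies in the short closed arc between $\theta(a_n)$ and $\theta(b_n)$. Now apply Lemma~\ref{lm:far}.

\smallskip
(2) {\em If $\theta\neq\theta'$, the geodesics $[a_n,b_n]$ meet a fixed bounded set.} Fix a chain $(x_i)$ joining two cylinders whose directions separate $\theta$ from $\theta'$. For large $n$, either some $x_i$ is parallel to $a_n$ or $b_n$, or the directions of two consecutive terms separate $\theta(a_n)$ from $\theta(b_n)$. By (H1) or Lemma~\ref{lm:barrier}, $[a_n,b_n]$ comes within distance $M$ of the chain.

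\smallskip
(3) {\em If $\theta=\theta(x)$ with $x\in\Sc$, then $(a_n)$ does not converge at infinity.} By Lemma~\ref{lm:fan}, for each $n$ and all large enough $n'$, the geodesic $[a_n,a_{n'}]$ comes within distance $3M$ of $x$.

\smallskip
These observations and the density of cylinder directions give the first assertion, and a bijection $\partial\Gc\to\Theta$ which we again denote by $\theta$. Given $\zeta_j,\zeta\in\partial\Gc$, choose vertices $a_j$ whose Gromov product with $\zeta_j$ is at least $j$, and whose direction is within $1/j$ of $\theta(\zeta_j)$. Then
$$
\zeta_j\to\zeta\iff a_j\to\zeta\iff\theta(a_j)\to\theta(\zeta)\iff\theta(\zeta_j)\to\theta(\zeta),
$$
so the bijection is a homeomorphism.

Finally, let $a$ be a vertex. Choose infinitely many directions in $\Theta$, any two of which are separated by $\theta(a)$ and a point of $F_a$. For each of them, take vertices $a_n$ whose directions converge to it, and concatenate the geodesics $[a_n,a_{n+1}]$. By (1), this infinite path leaves every bounded set. By Lemma~\ref{lm:fan}, the tails of these paths lie in distinct components of the complement of the ball $B(a,7M)$. Lemma~\ref{lm:tree}, with $\Delta=7M$, completes the proof.
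\end{proof}

\section{Short cylinders and intersection numbers}\label{sec:general}

\subsection{A closing lemma}
Theorem~\ref{thm:B} rests on the following lemma. Note that nothing is assumed about the length of $b$.

\begin{Lemma}\label{lm:closing}
There is $L=L(g)$ with the following property. Let $b$ be a vertical straight set, and $J$ an embedded open horizontal segment of length one in $X\setminus(\Sigma\cup b)$. Then some closed regular geodesic of length at most $L$ meets $J$ and misses $b$.
\end{Lemma}
\begin{proof}
Put $n=6g$. By (F4), the vertical leaves leaving $J$ sweep out at most $n$ open rectangles, whose widths add up to one. These rectangles miss $b$, because every vertical leaf entering one of them reaches $J$.

Let $\eps\in(0,1)$ be a constant to be chosen. One of the $n+1$ intervals $[\eps^{j+1}/n,\eps^j/n)$, $0\leq j\leq n$, contains none of the widths. Let $w$ be its right endpoint. Call a rectangle {\em wide} if its width is at least $w$. There is at least one wide rectangle, and the rectangles which are not wide have width less than $\eps w$. If $A\leq 1$ is the total area of the wide rectangles, their heights are at most $A/w$.

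Glue the wide rectangles along the subintervals of $J$ that they share in $X$, and double the result along its boundary. Since the boundary is made of horizontal and vertical segments, we get a closed half-translation surface $Z$ of area $2A$. It is glued from at most $N=N(g)$ triangles. Let $\Gamma\subset Z$ be the union of the doubling locus and the corners of the rectangles. The vertical part of $\Gamma$ has length at most $2nA/w$. Its horizontal part comes from the bases of the discarded rectangles, so has length at most $2n\eps w$.

Multiply horizontal lengths by $1/(w\sqrt\eps)$ and vertical lengths by $w\sqrt\eps/(2A)$. Now $Z$ has area one, and $\Gamma$ has length at most $3n\sqrt\eps$. We choose $\eps=\eps(g)$ so that this is less than $W_N$. Corollary~\ref{cor:SV}~b) gives a closed regular geodesic of length at most $1/W_N$ missing $\Gamma$. It lies in one half of the double. After undoing the scaling, it is therefore a closed regular geodesic of $X$ contained in the union of $J$ and the open rectangles. It meets $J$ and misses $b$. Since $w\geq\eps^n/n$, its length is at most $2n\,\eps^{-n-1/2}/W_N$.
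\end{proof}

The device of doubling before applying Theorem~\ref{thm:SV} is taken from \cite[Prop.~5.9]{DRT}, where it is used to prove the first assertion below.

\begin{Corollary}\label{cor:component}
Let $x$ be a non-empty union of parallel saddle connections. Then every component of $X\setminus x$ contains a cylinder. If $X\setminus x$ is disconnected or is a cylinder, any two cylinders missing $x$ are equal, or disjoint, or both disjoint from a third cylinder.
\end{Corollary}
\begin{proof}
Using $\mathrm{SL}(2,\R)$, we may assume that $x$ is vertical and that the given component contains a regular embedded horizontal segment of length one. Lemma~\ref{lm:closing} gives the first assertion. The second follows because cylinders in different components are disjoint.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Set $k_g=\max\{L/W,\,7gW^{-5}\}$. Let $k\geq k_g$ and $\kappa=kW^2$, so that
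\begin{equation}\label{eq:kappa}
W\kappa>\max\{1/W,7g\},\qquad W\kappa^2>k+6g,\qquad \kappa^2\geq k .
\end{equation}
Let $\Gc=\Cc_k(V)$. For each non-minimal direction $\theta$, let $\Gamma_\theta$ be the union of all the saddle connections of direction $\theta$, and let $\rho(\Gamma_\theta)$ be a cylinder missing $\Gamma_\theta$. Let $\Sc$ consist of $V$ and the sets $\Gamma_\theta$. Then (H3) holds, and $\Theta$ is the set of minimal directions outside $\theta(V)$. By (F3) and Corollary~\ref{cor:component}, every cylinder missing $\Gamma_\theta$ is within distance $2$ of $\Gamma_\theta$.

\begin{Claim}\label{cl:shrink}
Let $x\in\Sc$ satisfy $|x|_p<W\kappa^j$, where $j\geq0$ is an integer. Then $\dist(x,c_p)\leq j+2$. If $x\in V$, then $\dist(x,c_p)\leq j+1$.
\end{Claim}
\begin{proof}
Let $p_i$ be obtained from $p$ by contracting the direction of $x$, and expanding the perpendicular one, by the factor $\kappa^i$. By \eqref{eq:wide}, $\iota(c_{p_i},c_{p_{i+1}})\leq\kappa/W^2=k$. At $p_j$ the length of $x$ is less than $W$, so $x$ does not cross $c_{p_j}$.
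\end{proof}

\begin{Claim}\label{cl:long}
If $a,b\in V$ are perpendicular at $p$ and $|a|_p\geq\iota(a,b)+6g$, then $\dist(b,c_p)\leq2$.
\end{Claim}
\begin{proof}
By (F1) and (F2), the zeros and the support of $b$ cut the support of $a$ into fewer than $\iota(a,b)+6g$ pieces. One of them has length greater than one. Lemma~\ref{lm:closing} gives a cylinder $c$ with $\iota(c,b)=0$ and $|c|_p\leq L$. By \eqref{eq:wide}, $\iota(c,c_p)\leq k$.
\end{proof}

Two parallel elements of $\Sc$ both have length less than $W$ at a suitable point, so they are at distance at most $4$. An element shortest at $p$ has length at most $1/W<W\kappa$, so it is within distance $3$ of $c_p$. This gives (H1) with $M=6$.

Let $a,b$ be adjacent, and perpendicular at $p$. If $|a|_p\geq k+6g$, then $\dist(b,c_p)\leq 2$ by Claim~\ref{cl:long}. Otherwise $\dist(a,c_p)\leq3$ by Claim~\ref{cl:shrink} and \eqref{eq:kappa}. This gives (H2) with $M=6$. Both conditions hold a fortiori with $M=7$, and Propositions~\ref{prop:bottleneck} and~\ref{prop:boundary} yield (i), (ii) and (iii).

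Finally, let $a,b\in V$ with $n=\iota(a,b)>0$. We may assume that they are not parallel. Choose $p$ at which they are perpendicular and $|a|_p=n+6g$. By \eqref{eq:kappa}, $|a|_p\leq 7gn<W\kappa^j$ for $j=1+\lceil2\log_kn\rceil$. The two claims give $\dist(a,b)\leq j+3\leq 2\log_kn+5$. \qed

\subsection{The distance of the curve graph}

\begin{Corollary}\label{cor:shadow}
The set of cylinders of $(X,q)$, equipped with the distance of $\Cc(S)$, is quasi-isometric to a tree, with constants depending only on $g$.
\end{Corollary}
\begin{proof}
All bounds in this proof depend only on $g$. By \cite{TW}, the set of cylinders is $Q$-quasiconvex in $\Cc(S)$ for some $Q$. Join two cylinders when their distance in $\Cc(S)$ is at most $2Q+1$. The distance of the resulting graph $\Gc$ is bi-Lipschitz equivalent to that of $\Cc(S)$. Take $\Sc=\Gc^{(0)}$.

A cylinder shortest at $p$, and a curve of least extremal length at $p$, both have bounded flat length. They therefore have bounded intersection with $c_p$, and lie at bounded distance from it in $\Cc(S)$. This gives (H1). Along a Teichm\"uller geodesic, the curves of least extremal length form a uniform unparametrized quasi-geodesic of $\Cc(S)$ \cite{MM99}. On the geodesic from $\theta(a)$ to $\theta(b)$, we have $\iota(c_p,a)=0$ near one end and $\iota(c_p,b)=0$ near the other. So if $a,b$ are adjacent, all these $c_p$ are at bounded distance from $a$, which gives (H2). The conclusion of Proposition~\ref{prop:bottleneck} contains Manning's bottleneck property, which characterizes the geodesic spaces quasi-isometric to a tree \cite[Th.~4.6]{Man05}.
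\end{proof}

\section{Hyperelliptic components}\label{sec:hyperell}

In this section $(X,\omega)$ lies in $\H^{\rm hyp}(2g-2)$ or $\H^{\rm hyp}(g-1,g-1)$, and $\Gc=\Ch$.

\subsection{The quotient sphere}\label{sec:sphere}
Let $\tau$ be the hyperelliptic involution and $Y=X/\tau$. This flat sphere has $m\geq5$ points of angle $\pi$, the {\em poles}, where $m=2g+1$ or $2g+2$. Its only other singularity is the image $z$ of $\Sigma$, of angle $(m-2)\pi$.

An invariant saddle connection of $X$ folds onto a segment from a pole to $z$, which we call a {\em spoke}. A non-invariant one projects to a simple {\em loop} at $z$ which avoids the poles and cuts $Y$ into two discs. By the Gauss--Bonnet formula, such a disc with $j$ poles has angle $(j-1)\pi$ at $z$. Hence $j\geq2$. If $j=2$, the angle is $\pi$ and the disc is the image of a cylinder.

Every cylinder is $\tau$-invariant \cite[Lem.~4.1]{NW14}. Its central core curve projects to a straight segment joining two poles in $Y\setminus\{z\}$, and every such segment comes from a cylinder. A degenerate cylinder corresponds to two spokes bounding a {\em sector} of angle $\pi$ at $z$. Replacing a very small part of their union near $z$ by a semicircle in the sector, we again get an arc between two poles. So every vertex of $\Ch$ is the preimage of an {\em arc} in $Y\setminus\{z\}$, and vertices with disjoint arcs are adjacent.

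Let $\Sc$ consist of the vertices of $\Ch$ and the non-invariant saddle connections. For such a saddle connection $s$, let $\rho(s)$ be a cylinder lying over a disc of its loop with the fewest poles. By Corollary~\ref{cor:component} applied to $s\cup\tau(s)$, this cylinder exists, and every cylinder missing $s$ is within distance $2$ of it. Two parallel elements of $\Sc$ both have length less than $W$ at some $p$, and then both are within distance $2$ of $c_p$. Thus
\begin{equation}\label{eq:parallel}
\dist(x,y)\leq 4\qquad\text{if $x,y\in\Sc$ are parallel.}
\end{equation}

The direction of a loop is not minimal, since $s\cup\tau(s)$ separates $X$. In a direction without loops, the saddle connections project to at most $m-2$ spokes. Their complement in $Y$ is connected and contains a pole, so its preimage is connected. By (F3), such a direction is minimal or contains a cylinder. Hence (H3) holds, and $\Theta$ is the set of minimal directions which are not the direction of a vertex.

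\subsection{A polygon and its corners}
Fix $p\in\Hb$. Until the proof of Theorem~\ref{thm:A}, lengths and angles are measured at $p$. For each pole $w$, let $r_w$ be its distance to $z$, and choose a path of that length from $w$ to $z$. It is a spoke, which we call the {\em slit} of $w$. Two slits meet only at $z$, since otherwise switching from one to the other would produce a shortest path which is not straight.

Cutting $Y$ along the slits gives a flat disc $P$ with no interior singularity. For convex polyhedra, this construction is the star unfolding \cite{AO92}. The polygon $P$ has $m$ straight sides. Each side folds onto a slit and has the corresponding pole as its midpoint. The intrinsic metric $d_P$ is CAT(0), and
\begin{equation}\label{eq:empty}
d_P(w,u)\geq r_w\qquad\text{for every midpoint $w$ and every vertex $u$ of } P .
\end{equation}

A {\em corner} is a vertex of $P$ with angle at most $\pi$. A proper boundary interval with no corner in its interior is a geodesic, hence is convex. Let $v$ be a corner, and $w,w'$ the midpoints of its sides. If the angle is $\pi$, the two slits form a degenerate cylinder. If it is less than $\pi$, the geodesic $[w,w']$ is shorter than $r_w+r_{w'}$. By \eqref{eq:empty} it contains no vertex, so it is a straight segment and defines a cylinder. In both cases we get a vertex $C_v$ of $\Ch$, whose arc can be drawn inside $P$ as close as we like to the boundary path $wvw'$. Set
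$$
E=\{C_v : v \text{ is a corner of } P\}.
$$

\begin{Lemma}\label{lm:comparison}
Let $v$ be a vertex of $P$, let $v^\pm$ be its neighbours, and let $w^\pm$ be the midpoint of $[v,v^\pm]$.
\begin{itemize}
\item[a)] The geodesic $[v^-,v^+]$ has at most one vertex of $P$ in its interior.
\item[b)] If the angle at $v$ is less than $\pi$, the geodesic $[v^-,w^+]$ has none.
\end{itemize}
\end{Lemma}
\begin{proof}
Put $y=v^+$ in a) and $y=w^+$ in b). Denote by bars the points of a Euclidean comparison triangle for $(v^-,v,y)$. Let $u$ be an interior point of $[v^-,y]$.

Suppose that $\bar u$ is not the foot of the perpendicular from $\bar v$. Then it sees one of the segments $[\bar v,\bar v^-]$, $[\bar v,\bar y]$ under an angle greater than $\pi/2$, so it lies in the open disc having that segment as a diameter. Hence $|\bar u-\bar w^\pm|<r_{w^\pm}$ for one choice of sign. In b), this also holds when $\bar u$ is the foot. Indeed, $\bar u$ then lies on the circle with diameter $[\bar v,\bar w^+]$, and differs from $\bar v$ because the angle at $v$ is less than $\pi$. In all these cases, the CAT(0) inequality and \eqref{eq:empty} show that $u$ is not a vertex.
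\end{proof}

Call two vertices of $P$ {\em remote} if they are neither equal nor neighbours.

\begin{Lemma}\label{lm:corners}
Every vertex of $P$ is remote from some corner. The set $E$ has diameter at most $3$.
\end{Lemma}
\begin{proof}
If no corner were remote from $v$, the boundary interval from $v^+$ to $v^-$ avoiding $v$ would be a geodesic with $m-3\geq2$ interior vertices, contrary to Lemma~\ref{lm:comparison}~a).

Remote corners have disjoint arcs. Let $u,v$ be neighbouring corners, and choose corners $u'$ remote from $u$ and $v'$ remote from $v$. If one of them is remote from both $u$ and $v$, then $\dist(C_u,C_v)\leq2$. Otherwise $v',u,v,u'$ are consecutive. As $m\geq5$, the corners $u'$ and $v'$ are remote, and $C_u,C_{u'},C_{v'},C_v$ is a path.
\end{proof}

\subsection{Perpendicular disjoint cylinders}

\begin{Proposition}\label{prop:perp}
Let $a,b$ be adjacent vertices of $\Ch$ which are perpendicular at $p$. Then $\dist(a,E)\leq1$.
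\end{Proposition}
\begin{proof}
We may assume that $a$ is horizontal and $b$ is vertical. By (F2), their supports do not meet outside $\Sigma$. If both are degenerate, their closed sectors share no ray, since otherwise they would cross at a zero. So their arcs $\alpha$ and $\beta$ are disjoint. Note that $\alpha$ meets a slit if and only if the projected support of $a$ meets it outside $z$, or the slit leaves $z$ inside the sector of $a$. The same goes for $\beta$.

\begin{Claim}
No slit meets both $\alpha$ and $\beta$.
\end{Claim}
\begin{proof}[Proof of the claim]
Suppose that the slit of $w$ meets both. If it is horizontal, it must be one of the two spokes of $a$. Then either the supports meet outside $\Sigma$, or the closed sectors share a ray, and both are excluded. The vertical case is symmetric.

Otherwise, consider the locally isometric map from the open Euclidean disc of radius $r_w$ to $X\setminus\Sigma$ which sends the origin to the point over $w$. Up to reflections, the slit lifts to the radius ending at $(\xi,\eta)$, with $\xi,\eta>0$. The rectangle $[0,\xi]\times[0,\eta]$ lies in the open disc, except for the point $(\xi,\eta)$.

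The preimage of the support of $a$ contains a segment $[0,\xi]\times\{\eta'\}$. Here $0\leq\eta'<\eta$ if the support meets the slit outside $z$. If the slit leaves $z$ inside the sector of $a$, we take $\eta'=\eta$, because the top side of the rectangle is then a boundary ray of that sector. In the same way, the preimage of the support of $b$ contains a segment $\{\xi'\}\times[0,\eta]$. The two segments meet at $(\xi',\eta')$. Either this is a regular point, or it equals $(\xi,\eta)$ and the slit lies in both sectors. Both cases are excluded.
\end{proof}

Consider the preimage of $\alpha$ in $P$ together with the open sides that it meets. This set is connected, since $\alpha$ re-enters $P$ through the side by which it leaves. By the claim, it is disjoint from the corresponding set for $\beta$. As $P$ is a disc, the sides met by $\alpha$ and those met by $\beta$ do not alternate along $\partial P$. So there is a boundary interval $\Lambda$, made of closed sides, which contains every side met by $\beta$ and no side met by $\alpha$.

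It suffices to find a corner $v$ in the interior of $\Lambda$, for then the arc of $C_v$ can be drawn disjoint from $\alpha$. If $b$ projects to the union of two slits, any vertex of $P$ within its sector will do. Otherwise the projected support of $b$ enters the interior of $P$. Follow it in both directions until it reaches $\partial P$. It arrives either at an open side met by $\beta$, or at a vertex $u$. In the second case $b$ is degenerate, and there are two possibilities.
\begin{itemize}
\item The closed sector of $b$ contains a slit. Then it contains one of the two slits bounding $u$, so $u\in\Lambda$.
\item The closed sector of $b$ contains no slit. Then both spokes of $b$ end at $u$ and form an angle $\pi$ within $P$. We continue along the second spoke until we reach an open side met by $\beta$.
\end{itemize}
We have found a geodesic of $P$ with endpoints in $\Lambda$ which is not contained in $\Lambda$. So $\Lambda$ is not convex, and it has a corner in its interior.
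\end{proof}

\subsection{Shortest elements}

\begin{Proposition}\label{prop:shortest}
If $x\in\Sc$ is shortest at $p$, then $\dist(x,E)\leq2$.
\end{Proposition}
\begin{proof}
Put $\ell=|x|_p$. Suppose first that $x$ is a cylinder. If all its boundary saddle connections were invariant, its closure would be $X$, and its boundary would project to $m-2\geq3$ spokes. Two consecutive ones would form a degenerate cylinder shorter than $x$. So the boundary contains a non-invariant saddle connection $s$. By minimality $|s|_p=\ell$. Thus $s$ is a whole boundary component, $s$ is shortest at $p$, and $x=\rho(s)$. We may therefore assume that $x$ is a non-invariant saddle connection or a degenerate cylinder.

\medskip
\noindent\underline{Step 1: half-discs.}
By a {\em disc of $x$} we mean one of the two discs bounded by the loop in the first case, and the surface $Y$ cut along the two spokes in the second. Its boundary is a straight segment of length $\ell$, the {\em base}, whose ends meet at an angle $(j-1)\pi$. Here $j$ is the number of interior poles, and $j=m-2$ in the degenerate case.

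Lift the base to $X$, and try to develop, on the side of the given disc, the open Euclidean half-disc having the base as its diameter. Call the disc {\em clear} if no zero is met. Suppose that it is not clear, and grow circular caps on the base until they first meet a zero. This gives an immersed triangle on the base, with an obtuse apex at a zero and no other zero outside the base. Its two other sides are saddle connections shorter than $\ell$, hence they are invariant. Each of them is folded in $Y$, so the three angles of the triangle fit together at $z$ and form the angle between the two ends of the base. This angle is therefore $\pi$, and $j=2$. The disc is then the image of a cylinder, made of the triangle and its image under $\tau$. In particular, a disc of $x$ with at least three poles is clear.

\medskip
\noindent\underline{Step 2: loops.}
Let $x$ be a saddle connection. If its loop meets no slit outside $z$, it is a diagonal of $P$. By the Gauss--Bonnet formula, each of the two resulting polygons has at least three angles less than $\pi$. So each contains a corner of $P$ which is not an endpoint of the diagonal. Taking such a corner $v$ in the disc which does not contain $\rho(x)$, we get $\dist(x,C_v)\leq1$.

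Suppose now that the loop crosses the slit of a pole $w$. In the developed disc of radius $r_w$, the saddle connection contains a whole chord separating the center from the other end of the slit. That end sees the chord, and a fortiori all of $x$, under an obtuse angle. So one disc of $x$ is not clear. By Step 1 it is the image of the cylinder $\rho(x)$, and the other disc, which has $m-2\geq3$ poles, is clear.

\medskip
\noindent\underline{Step 3: two slits.}
It remains to treat the last case of Step 2 and the degenerate case. In both, $C=\rho(x)$ is built from a triangle with vertices $(0,0)$, $(\ell,0)$ and $(f,h)$, where $0<f<\ell$ and $h\geq0$, whose two upper sides are invariant. The degenerate case is $h=0$. The open half-disc below the base contains no zero. The upper sides project to two spokes $e_1,e_2$. The arc of $C$ is isotopic to $e_1\cup e_2$ pushed off $z$ into the angle at the apex, which is at most $\pi$.

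We claim that $e_1$ and $e_2$ are slits. Consider the closed Euclidean disc having the side from $(0,0)$ to $(f,h)$ as a diameter. Its part below height $0$ lies in the half-disc on $[0,f]\times\{0\}$, hence in the open half-disc below the base. Its part above height $h$ is symmetric to this one under $\tau$. The remaining part lies in the closure of $C$, and meets the heights $0$ and $h$ in horizontal segments of length $f<\ell$. So the only zeros in this disc are the two ends of the diameter. Thus $e_1$ is the unique shortest path from its pole to $z$, and the same holds for $e_2$.

\medskip
\noindent\underline{Step 4: conclusion.}
The arc of $C$ can be drawn arbitrarily close to $e_1\cup e_2$. It is therefore disjoint from any given arc which runs through the interior of $P$ and joins the midpoints of two other sides.

If no slit lies strictly inside the angle at the apex, then $C\in E$. If some corner has neither $e_1$ nor $e_2$ as a side, then $\dist(C,E)\leq1$. This happens in particular when at least two slits lie strictly inside that angle.

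We are left with the following situation. There are consecutive vertices $A,u,v,B$ such that $[A,u]$ and $[v,B]$ fold onto $e_1$ and $e_2$, the angles at $u$ and $v$ are less than $\pi$, and $P$ has no corner outside $\{A,u,v,B\}$. By Lemma~\ref{lm:corners} applied to $v$ and to $u$, both $A$ and $B$ are corners. The boundary interval $\Lambda$ from $A$ to $B$ avoiding $u$ is a geodesic with $m-3\geq2$ sides. Let $w$ be the midpoint of $[u,v]$, and $w'$ the midpoint of the side of $\Lambda$ at $A$.

The geodesic $[w,w']$ cannot pass through $u$ or $v$. It cannot pass through the corner $A$ either, since it would have to arrive along $[u,A]$. If it contained another vertex, it would follow $\Lambda$ from that vertex to $w'$. It would then extend to a geodesic from $w$ to $A$ with a vertex in its interior, contrary to Lemma~\ref{lm:comparison}~b) at $u$. So $[w,w']$ is a straight segment and defines a cylinder. This cylinder is adjacent to both $C$ and $C_B$, whence $\dist(C,E)\leq2$.
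\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
By Lemma~\ref{lm:corners} and Proposition~\ref{prop:shortest}, two elements shortest at $p$ are at distance at most $2+3+2=7$. Together with \eqref{eq:parallel}, this is (H1) with $M=7$. Let $a,b$ be adjacent and perpendicular at $p$, and let $x$ be shortest at $p$. Using also Proposition~\ref{prop:perp}, we get $\dist(x,a)\leq2+3+1$, which gives (H2). Condition (H3) and the description of $\Theta$ were checked in Section~\ref{sec:sphere}. We conclude by Propositions~\ref{prop:bottleneck} and~\ref{prop:boundary}. \qed

\subsection{Distortion}
The following shows that the hyperbolicity of $\Ch$ is not inherited from $\Cc(S)$.

\begin{Proposition}\label{prop:distorted}
For almost every surface in $\H^{\rm hyp}(2g-2)$ and every invariant saddle connection $s$, the cylinders missing $s$ form an unbounded subset of $\Ch$, of diameter at most $2$ in $\Cc(S)$.
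\end{Proposition}
\begin{proof}
The bound in $\Cc(S)$ holds because $s$ is an essential simple closed curve. Absolute periods are local coordinates on the stratum, so on almost every surface parallel saddle connections have proportional non-zero homology classes.

Suppose that $s'\neq s$ is parallel to $s$. The complement in $Y$ of their projections has a component which is adjacent to both sides of the spoke of $s$ and contains a pole. Its preimage is connected, so some closed curve crosses $s$ once and misses $s'$. This contradicts proportionality. Thus $s$ is the only saddle connection in its direction. This direction then contains no loop, no degenerate cylinder and no cylinder, so $\theta(s)\in\Theta$.

Let $p$ tend to $\theta(s)$ along a ray. The cylinders $c_p$ eventually miss $s$. In the original metric, their components perpendicular to $s$ tend to zero, so their directions tend to $\theta(s)$. By Lemma~\ref{lm:far}, they leave every bounded subset of $\Ch$.
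\end{proof}

\section{Disconnected cylinder graphs}\label{sec:examples}

Let $T$ be a flat torus, and let $T/\pm$ be the quotient sphere, with poles $x_1,\dots,x_4$.

\begin{proof}[Proof of Theorem~\ref{thm:C}~a)]
Let $X$ be the cyclic cover of $T/\pm$ with group $\Z/2n\Z$ and local monodromies
$$
(a_1,a_2,a_3,a_4)=(1,3,5,-9).
$$
All the $a_i$ are prime to $2n$. So $X$ has genus $2n-1$, and the cover factors through a map $X\to T$ of degree $n$, totally ramified over four points. This makes $X$ a translation surface.

A closed regular geodesic of $T/\pm$ separates two poles from the two others. Its monodromy is $\pm4$, $\pm6$ or $\pm8$, which has order $n$. So its preimage has two components in $X$, as it has in $T$. It follows that every closed regular geodesic of $X$ is the full preimage of a closed geodesic of $T$. Non-parallel closed geodesics of $T$ meet, so by (F2) non-parallel cylinders of $X$ intersect at least $n=(g+1)/2$ times.

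A saddle connection $s$ of $X$ projects to a segment between two distinct poles $x_i,x_j$. Turning $s$ by an angle $\pi$ about its end over $x_i$ gives its image under the deck transformation $\pm a_i$. The deck group acts freely on saddle connections. Two saddle connections forming an angle $\pi$ at both ends would therefore force $a_i\equiv\pm a_j \pmod{2n}$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}~b)]
Let $X$ be the double cover of $T/\pm$ branched over the four poles and two other points. It has genus two, and two zeros of angle $4\pi$. The deck transformation $\tau$ is the hyperelliptic involution, so it preserves the homotopy class of every unoriented simple closed curve \cite{HS89}. Hence the support of each $a\in V$ is $\tau$-invariant. The angle condition implies that its projection goes straight through the two extra branch points. So this support is the full preimage of the image in $T/\pm$ of a closed line of $T$.

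It follows that the supports of non-parallel $a,b\in V$ meet. If they meet at a regular point, then $\iota(a,b)>0$. Suppose that they meet at a zero. There $\tau$ acts as the rotation by $2\pi$, so $a$ passes at least twice, bounding the angular sectors $[0,\pi]$ and $[2\pi,3\pi]$. A sector of $b$ contains exactly one of these four boundary rays. Thus $a$ and $b$ cross, and again $\iota(a,b)>0$ by (F2). Every edge of $\Cc_0(V)$ therefore joins parallel curves, and there are infinitely many components.
\end{proof}

\appendix
\section{Recognizing the regular tree}

The argument below is the usual construction of a tree from the complements of balls (compare \cite{Man05,DPRT}). A subgraph is {\em deep} if it contains an infinite path which leaves every bounded set.

\begin{Lemma}\label{lm:tree}
Let $\Gc$ be a countable connected graph and $\Delta$ a positive integer. Assume that every geodesic between two vertices lies in the $\Delta$-neighborhood of every path with the same endpoints. Assume also that, for every vertex $a$, the complement of the closed ball $B(a,\Delta)$ has infinitely many deep components. Then $\Gc$ is quasi-isometric to $T_\infty$, with constants depending only on $\Delta$.
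\end{Lemma}
\begin{proof}
Fix a vertex $o$, and put $f=\dist(o,\cdot)$ and $R=2\Delta+1$. A {\em node} of level $n\geq0$ is a deep component of the subgraph spanned by $\{f\geq nR\}$. Joining each node of level $n+1$ to the node of level $n$ containing it, we obtain a rooted tree.

Let $K$ be a node of level $n$, and choose $a\in K$ with $f(a)=nR+\Delta$. The ball $B(a,\Delta)$ lies in $K\cap\{f<(n+1)R\}$. The set $\{f<nR\}$ is connected or empty, so all but at most one of the components of the complement of this ball lie in $K$. Each deep one contains a node of level $n+1$. So every node has countably infinitely many children, and the tree is $T_\infty$.

Let $x,y\in K$ satisfy $f(x)=f(y)=nR$. The midpoint of a geodesic $[x,y]$ is within distance $\Delta$ of a path in $K$, and of a point $u\in[x,o]\cup[o,y]$. Then $f(u)\geq nR-2\Delta$, so $u$ is within distance $2\Delta$ of $x$ or $y$. Hence $\dist(x,y)\leq6\Delta$.

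Choose one such vertex $x_K$ in each node. Adjacent nodes give vertices at distance at most $R+6\Delta$. Conversely, let $K,K'$ have levels $n,n'$, and let their last common ancestor have level $j$. Every path from $x_K$ to $x_{K'}$ meets $\{f<(j+1)R\}$, so $\dist(x_K,x_{K'})\geq(n+n'-2j-2)R$. Thus $K\mapsto x_K$ is a quasi-isometric embedding.

Finally, let $a$ be any vertex. Some deep component of the complement of $B(a,\Delta)$ misses $\{f<f(a)-\Delta\}$. So $a$ lies in a node $K$ of level $\max\{0,\lfloor(f(a)-\Delta)/R\rfloor\}$, and $\dist(a,x_K)\leq R+7\Delta$.
\end{proof}

\end{document}
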